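\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Zc}{\widetilde Z}
\newcommand{\val}{\mathrm{val}}
\newcommand{\env}{\mathrm{env}}

\title{Soft Mixture of Quantum Experts\\without Circuit Executions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fixed quantum feature maps let a hybrid model be trained without optimizing a quantum circuit. The Soft Mixture of Quantum Experts (Soft-MoQE) of Repetto, D'Aurizio and Fariselli follows this route and needs 19 circuit executions per input. In this work we prove that this number can be reduced to zero, at any number $D$ of qubits. For every input, the outputs of all 19 experts can be computed to accuracy $\eps$ with $\Ot(D^{13/6}/\eps^2)$ classical operations, which preserves the loss of the model for all gating networks at once. The main step is a faster algorithm for fully entangled Instantaneous Quantum Polynomial (IQP) embeddings. For the two-layer IQP kernel it lowers the best known cost from $O(D^3/\eps^3)$ to $\Ot(D^{7/6}/\eps^2)$ on real inputs. On inputs from a fixed grid it lowers the cost from $O(D^2/\eps^2)$ to $\Ot(D/\eps^2)$, which is optimal in $D$ up to logarithms. We also write the embedding exactly as an average of product vectors, with a sharp overhead per layer that depends only on the norm of the input. For inputs of bounded norm this extends polynomial-time evaluation to logarithmic depth. All results are worst-case mathematical bounds, and no experiments are reported.
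\end{abstract}

\section{Introduction}

In Quantum Machine Learning (QML), the number of circuit executions often decides whether a model can be trained at all. Variational models call the device at every optimization step. Post-variational models measure fixed circuits once and train only a classical combination of the results~\cite{postvar}. Repetto, D'Aurizio and Fariselli~\cite{moqe} made this combination depend on the input, through a classical gating network acting on a library of 19 fixed circuits. On three image tasks their Soft Mixture of Quantum Experts (Soft-MoQE) performs comparably to a variational network, with an estimated $1.3\times10^6$ circuit executions instead of several billions. Their study uses 10 qubits and leaves larger circuits open. This raises the question of how many executions are still needed once the circuits are too wide for statevector simulation.

Sixteen of the experts are product or shallow one-dimensional circuits, which are easy to evaluate classically. The other three are fully entangled Instantaneous Quantum Polynomial (IQP) embeddings, a family introduced because its two-layer kernel was conjectured to be hard to estimate~\cite{havlicek}. Classical algorithms are known for related two-layer quantities on graphs that split into two parts of small treewidth~\cite{forrelation}, and for all-to-all dynamics with fixed-rank disorder at constant time and accuracy~\cite{lutz}. A leading-order surrogate of the kernel is known for small inputs~\cite{tekeli}. The closest work to ours is that of Egginger, Mandl, Kueng and Kofler~\cite{egginger}. They observed that the IQP couplings form a matrix of rank one, rounded the input to a grid, and expanded each layer in a discrete Fourier series of single-qubit gates. This gives the two-layer kernel of real inputs on $D$ qubits, to accuracy $\eps$, in $O(D^3/\eps^3)$ operations. The length of their series grows with both $D$ and $1/\eps$, and it is paid again for every layer that is expanded.

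In this work we start from the same rank-one structure and reduce the cost in three ways. First, we expand each layer around the mean field of the product state on which it acts. This needs no rounding and has only $\Ot(1+\|x\|^2)$ terms for an input $x$. Second, we compress the last expansion into a sparse tree tensor network, in which qubits with similar features share most of the computation. Third, we rotate the integration contour of the expansion and obtain an unbiased estimator that remains efficient at growing depth when $\|x\|$ is bounded.

Several ingredients are established tools. They are the Hubbard--Stratonovich transformation~\cite{hubbard}, the subtraction of the mean field in auxiliary-field methods~\cite{rom,lacroix}, multilevel interpolation~\cite{brandt}, tree tensor networks~\cite{ttn}, gate-by-gate sampling~\cite{gatebygate}, and Monte Carlo estimation from amplitudes or from sums of simple states~\cite{vdn,extent,egginger}. Our contribution is the two representations built from them and the resulting bounds. Overall, Soft-MoQE can be trained and deployed at any width with no quantum device, at a classical cost per input slightly above quadratic in $D$.

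\section{Mixture of Quantum Experts}

\subsection{Model architecture}

We recall the model of~\cite{moqe}. An input $x\in[0,\pi]^D$ is sent to $n=19$ experts. Each expert prepares a state of $D$ qubits and returns the vector $f_i(x)=(\langle Z_1\rangle,\dots,\langle Z_D\rangle)$. A classical gating network returns weights $w_i(x)\ge0$ with sum one. The class probabilities are the softmax of the scores
\begin{equation}
o(x)=W\sum_{i=1}^n w_i(x)f_i(x)+o_0 .
\label{eq:scores}
\end{equation}
The gating network, the matrix $W$ and the bias $o_0$ are trained. We write $\|W\|_\infty$ for the largest $\ell_1$ norm of a row of $W$.

\subsection{The expert library}

Each expert repeats an encoding layer $r\in\{2,3,4\}$ times. Table~\ref{tab:experts} groups the experts by their entangling gates.

\begin{table}[t]
\centering
\small
\caption{The library of~\cite{moqe}, with the classical cost of computing all $D$ outputs of one expert. The last three rows follow from Theorem~\ref{thm:iqp}.}
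\label{tab:experts}
\begin{tabular}{@{}llccl@{}}
\toprule
Family & Entanglement & $r$ & Experts & Operations\\
\midrule
Rotational, Hadamard & none & 2, 3, 4 & 7 & $O(D)$\\
Entangled rotational & CNOT ladder & 2, 3, 4 & 6 & $O(D)$\\
IQP & linear & 2, 3, 4 & 3 & $O(D)$\\
IQP & full & 2 & 1 & $\Ot(D/\eps^2)$\\
IQP & full & 3 & 1 & $\Ot(D^{7/6}/\eps^2)$\\
IQP & full & 4 & 1 & $\Ot(D^{13/6}/\eps^2)$\\
\bottomrule
\end{tabular}
\end{table}

In the first three rows, each repetition places at most one two-qubit gate across each cut of the chain, and that gate has operator Schmidt rank at most two. The state is therefore an explicit matrix product state of bond dimension at most $2^r$. The standard contraction gives all its outputs exactly in $O(8^rD)$ operations~\cite{vidal}.

The fully entangled IQP experts prepare $\phi_r(x)=(U_Z(x)H^{\otimes D})^r|0\rangle^{\otimes D}$, where
\begin{equation}
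U_Z(x)=\exp\Big(-\frac i2\sum_jx_jZ_j-\frac i2\sum_{j<k}x_jx_kZ_jZ_k\Big).
\end{equation}
The associated kernel is $K_r(x,x')=|\langle\phi_r(x')|\phi_r(x)\rangle|^2$.

We treat these experts within a slightly larger class. For $a\in\mathbb R^D$ let
\[
S=\sum_ja_jZ_j,\qquad Q=e^{-iS^2/4}.
\]
A \emph{rank-one circuit} prepares the states
\begin{equation}
\psi_0=B_0|0\rangle^{\otimes D},\qquad \psi_l=B_lQ\,\psi_{l-1}\quad(l\ge1),
\label{eq:circuit}
\end{equation}
where each $B_l$ is any tensor product of single-qubit unitaries. For $a=x$ we have $U_Z(x)=e^{i\|x\|^2/4}e^{-iS/2}Q$. Taking $B_0=H^{\otimes D}$ and $B_l=e^{i\|x\|^2/4}H^{\otimes D}e^{-iS/2}$ gives
\begin{equation}
\phi_r=U_Z\psi_{r-1},\qquad \psi_r=H^{\otimes D}\phi_r .
\label{eq:phipsi}
\end{equation}
Since $U_Z$ commutes with $Z_j$, the outputs of the expert with $r\ge2$ are
\begin{equation}
\langle\phi_r|Z_j|\phi_r\rangle=\langle\psi_{r-1}|Z_j|\psi_{r-1}\rangle=\langle\phi_{r-1}|X_j|\phi_{r-1}\rangle .
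\label{eq:outputs}
\end{equation}
Other common conventions are also rank-one circuits after complex conjugation. The convention of~\cite{egginger} has $a=2x$, and the pair phases $(\pi-x_j)(\pi-x_k)$ of~\cite{havlicek} give $a_j=\sqrt2(\pi-x_j)$. All our bounds hold for them with $\|a\|$ in place of $\|x\|$.

\section{Computational setup}

\subsection{Inputs and cost model}

We assume $|a_j|\le a_{\max}$ for a constant $a_{\max}$, and put $\sigma=\max(1,\|a\|)=O(\sqrt D)$. Unmarked vector norms are Euclidean. We make no assumption on the distribution of the inputs.

We count operations on real numbers. Arithmetic, rounding, elementary functions, the error function, and uniform or Gaussian draws have unit cost. The accuracy is $\eps\in(0,1/2)$ and the failure probability is $\eta\in(0,1/2)$. The symbol $\Ot$ hides powers of $\log(D/\eps\eta)$. Except in Section~\ref{sec:depth}, the number of layers is fixed, and hidden constants and powers may depend on it.

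States will be approximated to accuracy $\delta$, a sufficiently small constant multiple of $\eps$. We set
\[
L=C\log(2D/\delta),\qquad Y=\sigma L,\qquad p=2\lceil L^2\rceil ,
\]
where the constant $C$ is large enough that in particular $L\ge8$. A quantity is \emph{negligible} if it is at most $(DL)^ce^{-L}$, with $c$ depending only on $a_{\max}$ and the number of layers. For large enough $C$, each negligible quantity below is at most $\delta$.

\subsection{Baselines}
\label{sec:baselines}

The quantum baseline is the implementation costed in~\cite{moqe}. It uses $nN$ circuit executions for $N$ inputs and $n$ more for each new prediction, and each execution consists of many shots.

The classical baseline is~\cite{egginger}, whose bounds for the two-layer kernel are as follows. For bounded real inputs, the cost is $O(D^3/\eps^3)$ with randomization and $O(D^{13}/\eps^4)$ without. For inputs on a fixed finite grid, it is $O(D^2/\eps^2)$ with randomization and $O(D^5)$ for the exact value. Their Theorem~1 expands one layer into $1+\|x\|_1/\zeta$ product unitaries when $x$ lies on a grid of spacing $\zeta$.

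\subsection{Product states and tree states}

Given a unit product state $v$, write $\Zc_j=Z_j-\langle v|Z_j|v\rangle$.

\begin{lemma}
\label{lem:conc}
Let $G=\sum_jg_j\Zc_j$ with $g\in\mathbb R^D$, and let $\varrho>0$ satisfy $\|g\|\le\varrho$. For real $\xi$ and $y>0$, with the probability referring to a measurement of $G$ in $v$,
\[
\langle v|e^{\xi G}|v\rangle\le e^{\xi^2\varrho^2/2},\qquad
\Pr(|G|>y)\le2e^{-y^2/(2\varrho^2)},\qquad
\|G^pv\|\le(\sqrt{2p}\,\varrho)^p .
\]
\end{lemma}

\begin{proof}
The outcome is a sum of independent centred variables with ranges of length $2|g_j|$. The first two bounds are Hoeffding's lemma and inequality~\cite{hoeffding}. For the third, use $y^{2p}\le(2p/(e\xi))^{2p}(e^{\xi y}+e^{-\xi y})$ with $\xi=\sqrt{2p}/\varrho$. It gives $\|G^pv\|^2\le2(2p\varrho^2/e)^p\le(2p\varrho^2)^p$.
\end{proof}

Take a binary tree whose leaves are the qubits, and identify each node $A$ with the set of qubits below it. Each node stores a list of vectors $u_{A,k}$ on its qubits. At a leaf they are given explicitly. At a node with children $A'$ and $A''$ they are
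\[
u_{A,k}=\sum_{k',k''}\tau_A(k,k',k'')\,u_{A',k'}\otimes u_{A'',k''}.
\]
A \emph{tree state} is a linear combination of the vectors at the root. Its \emph{size} is the number of stored vectors plus the number of nonzero coefficients.

Single-qubit gates act on the leaves and preserve the size. Tree states on the same tree are added by concatenating their lists, so their sizes add. For a nonzero vector $\Phi$, let $\mu[\Phi]$ be the distribution $|\langle z|\Phi\rangle|^2/\|\Phi\|^2$ on bit strings $z$.

\begin{lemma}
\label{lem:tree}
For a nonzero tree state $\Phi$ of size $M$, each of the following takes $O(M)$ operations.
\begin{enumerate}
\item[(i)] Given a product vector $q$ and one replacement for each of its factors, compute $\langle q|\Phi\rangle$ and the $D$ overlaps obtained by replacing a single factor.
\item[(ii)] Given a product unitary $B$ and a bit string, apply a random map that sends the distribution $\mu[\Phi]$ to $\mu[B\Phi]$.
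\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compute $\val_A(k)=\langle q_A|u_{A,k}\rangle$ from the leaves upwards. Let $\env$ at the root be the coefficients of $\Phi$. Going downwards, set
\[
\env_{A'}(k')=\sum_{k,k''}\env_A(k)\,\tau_A(k,k',k'')\,\val_{A''}(k''),
\]
and likewise for $A''$. At every node $\langle q|\Phi\rangle=\sum_k\env_A(k)\val_A(k)$, and $\env_A$ depends only on the leaves outside $A$. This identity at the leaves gives all the overlaps.

(ii) We use the rule of~\cite{gatebygate}. Apply the factors of $B$ one at a time. After the factor on qubit $j$, redraw $z_j$ from its conditional distribution in the new vector, given the other bits. If both amplitudes vanish, leave $z_j$ unchanged. A unitary on qubit $j$ preserves the marginal of the other bits, so each step turns an exact sample into an exact sample.

To implement the rule, compute all $\val_A$ for $q=|z\rangle$ and traverse the tree depth first. At $A$, compute $\env_{A'}$ and process $A'$. Then compute $\env_{A''}$ from the updated $\val_{A'}$, process $A''$, and update $\val_A$. At a leaf, $\env$ gives the two amplitudes needed. Each coefficient is used a constant number of times.
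\end{proof}

\section{Results}

\subsection{Expansion around the mean field}

The spectrum of $S$ has width $2\|a\|_1$, but in a product state $v$ the value of $S$ fluctuates only on the scale $\sigma$. To use this, put $m=\langle v|S|v\rangle$ and $T=S-m=\sum_ja_j\Zc_j$. Then
\begin{equation}
Qv=e^{-iT^2/4}v',\qquad v'=e^{-im^2/4}e^{-imT/2}v .
\label{eq:centre}
\end{equation}
Here $v'$ is a unit product state with $\mu[v']=\mu[v]$.

\begin{lemma}
\label{lem:expand}
There are at most $3Y^2$ explicit pairs $(c_k,\lambda_k)$, with $\lambda_k\in[-2Y,2Y]$ and $\sum_k|c_k|\le3Y$, such that
\[
\Big\|Qv-\sum_kc_ke^{-i\lambda_kT}v'\Big\|
\]
is negligible, uniformly over unit product states $v$.
\end{lemma}

\begin{proof}
Define
\[
\chi(\lambda)=\frac1{\sqrt\pi}\int_{-Y}^{Y}e^{-(\lambda-\xi)^2}d\xi,\qquad
g(\lambda)=\frac{e^{-i\pi/4}}{\sqrt\pi}\chi(\lambda)e^{i\lambda^2},\qquad
F(y)=\int_{\mathbb R} g(\lambda)e^{-i\lambda y}d\lambda .
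\]
Carrying out the Gaussian integral over $\lambda$ gives
\[
F(y)=e^{-iy^2/4}\int_{-Y}^{Y}\gamma(\xi-y/2)\,d\xi,\qquad
\gamma(u)=\sqrt{\frac{1-i}{2\pi}}\;e^{-(1-i)u^2/2}.
\]
We have $\int_{\mathbb R}\gamma=1$ and $|\gamma(u)|\le e^{-u^2/2}$.

Let $|y|\le Y$. In $F(y)$ the argument of $\gamma$ covers $[-Y/2,Y/2]$, so $F(y)=e^{-iy^2/4}+O(e^{-Y^2/8})$. In $F(y+4Y\nu)$, with $\nu$ a nonzero integer, the argument has modulus at least $|\nu|Y/2$. Hence $F(y+4Y\nu)=O(e^{-\nu^2Y^2/8})$.

Set $h=\pi/(2Y)$, $\lambda_k=kh$ and $c_k=hg(\lambda_k)$. Since $g$ is a Schwartz function, Poisson summation gives
\[
\sum_{k\in\mathbb Z}c_ke^{-i\lambda_ky}=\sum_{\nu\in\mathbb Z}F(y+4Y\nu)=e^{-iy^2/4}+O(e^{-Y^2/8})\qquad(|y|\le Y).
\]
For $|\lambda|\ge Y$ we have $\chi(\lambda)\le e^{-(|\lambda|-Y)^2}$, so discarding the terms with $|\lambda_k|>2Y$ changes the sum by $O(e^{-Y^2})$. At most $8Y^2/\pi+1\le3Y^2$ terms remain. Each has $|c_k|\le h/\sqrt\pi$, so $\sum_k|c_k|\le3Y$.

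For $|y|>Y$ the error of the finite sum is at most $1+3Y$. Now substitute $T$ for $y$. By Eq.~\eqref{eq:centre} and Lemma~\ref{lem:conc}, the norm in the statement is at most $O(e^{-Y^2/8})+(1+3Y)\sqrt2\,e^{-L^2/4}$. This is negligible because $Y\ge L\ge8$.
\end{proof}

Each vector $e^{-i\lambda_kT}v'$ is a unit product state. We can therefore apply the lemma layer after layer, centring each term at its own mean. After $l$ layers,
\begin{equation}
\psi_l=\sum_\nu d_\nu v_\nu+\text{negligible error},\qquad \sum_\nu|d_\nu|\le(3Y)^l,
\label{eq:sum}
\end{equation}
with at most $(3Y^2)^l=\Ot(\sigma^{2l})$ unit product states $v_\nu$. Indeed, layer $l$ preserves the norm of the earlier error and adds at most $(3Y)^{l-1}$ times the error of the lemma. Writing down the sum takes $\Ot(D\sigma^{2l})$ operations.

\subsection{Compression into a tree}

Stored term by term, the expansion of one layer has size $\Ot(D\sigma^2)$. Two facts reduce this. A small set of qubits depends slowly on $\lambda$, so it can be stored on a coarse grid. A set of qubits with nearly equal features depends almost periodically on $\lambda$, so different periods can share their grid points.

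\begin{lemma}
\label{lem:compress}
For every unit product state $v$, a tree state at negligible distance from $Qv$ can be built with size and cost $\Ot(D\sigma^{1/3})$. The tree depends only on $a$. If the entries of $a$ take $O(1)$ distinct values, the bound is $\Ot(D)$.
\end{lemma}

\begin{proof}
\emph{Interpolation.} For $\varrho>0$ let $h=1/(2\sqrt{2p}\,\varrho)$. The \emph{stencil} of $\xi\in\mathbb R$ at scale $\varrho$ consists of the $p/2$ largest points of $h\mathbb Z$ not exceeding $\xi$ and the $p/2$ smallest points exceeding it. Call these points $\xi_k$, and let $\ell_k$ be their Lagrange weights at $\xi$.

The distances $|\xi-\xi_k|/h$ are bounded by $1,1,2,2,\dots,p/2,p/2$. In particular the stencil lies within $\sqrt p/\varrho$ of $\xi$. In units of $h$, the numerator of a Lagrange weight has modulus at most $((p/2)!)^2$. Its denominator has modulus $j!\,(p-1-j)!\ge(p/2)!\,(p/2-1)!$ for some $j$. Hence $\sum_k|\ell_k|\le p^2$.

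For real $y$, the integral form of the interpolation remainder gives
\[
\Big|e^{-i\xi y}-\sum_k\ell_ke^{-i\xi_ky}\Big|\le\frac{|y|^p}{p!}\prod_k|\xi-\xi_k|\le|hy|^p .
\]
So for $G$ and $\varrho$ as in Lemma~\ref{lem:conc},
\begin{equation}
\Big\|\Big(e^{-i\xi G}-\sum_k\ell_ke^{-i\xi_kG}\Big)v\Big\|\le h^p\|G^pv\|\le2^{-p}.
\label{eq:interp}
\end{equation}
The bound is unchanged if $v$ is multiplied by a diagonal unitary.

\emph{The tree.} Cut $[-a_{\max},a_{\max}]$ into $b=\lceil\sigma^{2/3}\rceil$ equal intervals. The qubits whose $a_j$ lie in one interval form a \emph{block}. If $\bar a$ is the midpoint of that interval, then $|a_j-\bar a|\le\Delta:=a_{\max}/b$ on the block.

Build a balanced binary tree on each nonempty block, and call its nodes, including the block itself, \emph{lower}. Join the blocks by another balanced binary tree, and call the new nodes \emph{upper}. The total height is $d\le2\lceil\log_2D\rceil$.

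We attach a function with values in unit vectors to each node. An upper node $A$ carries
\[
V_A(\lambda)=\exp\Big(-i\lambda\sum_{j\in A}a_j\Zc_j\Big)v'_A ,
\]
which we interpolate at scale $1+\|a_A\|$. Here the subscript denotes restriction to $A$. A lower node carries
\[
V_A(\theta,\lambda)=\exp\Big(-i\theta\sum_{j\in A}\Zc_j-i\lambda\sum_{j\in A}(a_j-\bar a)\Zc_j\Big)v'_A ,
\]
which we interpolate on a product of two stencils. The scales are $\sqrt{|A|}$ in $\theta$ and $\sqrt{|A|}\,(\Delta+1/\sigma)$ in $\lambda$.

The operator $e^{-2\pi i\Zc_j}$ is a known scalar of modulus one. For a block, the one-variable expression $V_A(\lambda)$ therefore equals $V_A(\lambda\bar a\bmod2\pi,\lambda)$ up to a known phase. With this conversion, the function of every internal node is the tensor product of the functions of its children.

Going down the tree, we assign \emph{requested} and \emph{stored} points to each node. The requested points of the root are the $\lambda_k$ of Lemma~\ref{lem:expand}. The stored points of a node are those in the stencils of its requested points, and they become the requested points of both children. Requests are converted to two variables when they reach a block.

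Going up the tree, we assign a vector to each stored point. A leaf stores the exact value of its function. An internal node stores the tensor product of the interpolants of its children, with the conversion phases where needed. This takes at most $p^4$ coefficients per stored vector. The tree state is the sum over $k$ of $c_k$ times the root's approximation of $e^{-i\lambda_kT}v'$.

\emph{Error.} Let $e_A$ be the largest error of an interpolant at a requested point of $A$. If the stored vectors were exact, Eq.~\eqref{eq:interp}, applied in one variable after the other, would give $e_A\le(1+p^2)2^{-p}$. If both children have error at most $e\le1$, the stored vectors have error at most $2e+e^2\le3e$. Therefore
\[
e_A\le2p^22^{-p}+3p^4\max(e_{A'},e_{A''}).
\]
The quantity $2p^22^{-p}(4p^4)^d$ has logarithm at most $-2L^2\log2+O(L\log L)$, so it is at most $e^{-L}$ for large $C$. By induction on the height it bounds every $e_A$. The tree state is thus within $3Ye^{-L}$ of the sum in Lemma~\ref{lem:expand}.

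\emph{Size.} Passing to a stencil changes $\theta$ by at most $\sqrt p$ and $\lambda$ by at most $\sqrt p\,\sigma$. This happens at most $d+1$ times on any path. All stored points therefore satisfy $|\theta|=\Ot(1)$ and $|\lambda|=\Ot(\sigma)$. Dividing these ranges by the grid spacings, an upper node stores $\Ot(\sigma(1+\|a_A\|))$ points and a lower node stores $\Ot(|A|(1+\sigma\Delta))$ points.

The nodes of one level are disjoint, and at most $b$ of them are upper. By the Cauchy--Schwarz inequality the upper ones satisfy $\sum_A\|a_A\|\le\sqrt b\,\sigma$. Summing over the levels, the size and the construction cost are
\[
\Ot\big(\sigma b+\sigma^2\sqrt b+D(1+\sigma\Delta)\big)=\Ot\big(\sigma^{7/3}+D\sigma^{1/3}\big)=\Ot(D\sigma^{1/3}).
\]
If $a$ takes $O(1)$ values, let each value define a block, with $\bar a$ equal to that value. Then $b=O(1)$ and $\Delta=0$, and the first expression is $\Ot(D)$.
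\end{proof}

\subsection{Evaluation of the fully entangled experts}

Define
\begin{equation}
M_0=D,\qquad M_t=D\,\sigma^{2t-5/3}=O(D^{t+1/6})\quad(t\ge1).
\end{equation}
If the features take $O(1)$ distinct values, everything in this subsection also holds with $M_t=D\sigma^{2t-2}=O(D^t)$ for $t\ge1$.

\begin{proposition}
\label{prop:access}
For a rank-one circuit and fixed $t$, a tree state $\Psi_t$ with $\|\Psi_t-\psi_t\|\le\delta$ can be built with size and cost $\Ot(M_t)$. At the same cost one can draw a bit string whose law is within total variation distance $2t\delta$ of $\mu[\psi_t]$.
\end{proposition}

\begin{proof}
For $t=0$ the state is a product and the claim is immediate. For $1\le l\le t$, expand $\psi_{l-1}$ by Eq.~\eqref{eq:sum}, apply Lemma~\ref{lem:compress} to each term, and add the results. This gives a tree state $\Phi_l$ of size $\Ot(\sigma^{2l-2}\cdot D\sigma^{1/3})=\Ot(M_l)$. Its distance from $Q\psi_{l-1}$ is negligible, hence at most $\delta$. Put $\Psi_l=B_l\Phi_l$.

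To sample, draw from $\mu[\psi_0]$ and apply the map of Lemma~\ref{lem:tree}(ii) for $(\Phi_l,B_l)$, for $l=1,\dots,t$ in turn. If $\psi$ is a unit vector and $\|\Phi-\psi\|\le\delta$, then $\mu[\Phi]$ and $\mu[\psi]$ are within $\delta$. This holds because the trace distance of the normalized states equals the distance from $\psi$ to the line through $\Phi$.

Since $Q$ is diagonal, $\mu[\psi_{l-1}]=\mu[Q\psi_{l-1}]$ is within $\delta$ of $\mu[\Phi_l]$. The $l$-th map sends $\mu[\Phi_l]$ to $\mu[\Psi_l]$, which is within $\delta$ of $\mu[\psi_l]$. A random map does not increase total variation distance, so each layer adds at most $2\delta$.
\end{proof}

\begin{theorem}
\label{thm:iqp}
Fix $r\ge2$. Let $x,x'\in[0,\pi]^D$ and $\sigma=\max(1,\|x\|,\|x'\|)$, omitting $x'$ when only $x$ is involved. For the fully entangled IQP embedding, a classical algorithm can
\begin{enumerate}
\item[(a)] sample a measurement of $\phi_r(x)$ in the computational basis, within total variation distance $\eps$, in $\Ot(M_{r-1})$ operations;
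\item[(b)] estimate all $D$ outputs of the expert to accuracy $\eps$, with probability at least $1-\eta$, in $\Ot(M_{r-2}/\eps^2)$ operations;
\item[(c)] estimate $K_r(x,x')$ to accuracy $\eps$, with probability at least $1-\eta$, in $\Ot(M_{r-1}/\eps^2)$ operations;
\item[(d)] compute deterministically, to accuracy $\eps$, all outputs in $\Ot(\sigma^{2r-2}M_{r-1})$ operations and the kernel in $\Ot(\sigma^{2r}M_r)$ operations.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Eq.~\eqref{eq:phipsi}, $\mu[\phi_r]=\mu[\psi_{r-1}]$, so Proposition~\ref{prop:access} applies.

(b) Let $\alpha=U_Z\Psi_{r-2}$, so that $\|\alpha-\phi_{r-1}\|\le\delta$. Write $\alpha(z)=\langle z|\alpha\rangle$, and let $z^j$ be $z$ with bit $j$ flipped. Set
\[
R_j(z)=\frac{2\operatorname{Re}\big(\overline{\alpha(z^j)}\,\alpha(z)\big)}{|\alpha(z)|^2+|\alpha(z^j)|^2}\in[-1,1],
\]
with the convention $0/0=0$. Since $R_j(z)=R_j(z^j)$,
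\[
\sum_z|\alpha(z)|^2R_j(z)=\sum_z\frac{|\alpha(z)|^2+|\alpha(z^j)|^2}{2}\,R_j(z)=\langle\alpha|X_j|\alpha\rangle .
\]
By Eq.~\eqref{eq:outputs}, this is within $3\delta$ of the $j$-th output.

The weights $|\alpha(z)|^2$ are within $3\delta$ of $\mu[\phi_{r-1}]=\mu[\psi_{r-2}]$ in $\ell_1$ norm. Drawing $z$ by Proposition~\ref{prop:access} therefore makes $R_j(z)$ an estimator of the $j$-th output with bias $O(\delta)$. By Hoeffding's inequality and a union bound, $O(\eps^{-2}\log(D/\eta))$ draws suffice for all $j$ together.

For each draw, Lemma~\ref{lem:tree}(i) gives the amplitudes of $\Psi_{r-2}$ at $z$ and at every $z^j$ in $\Ot(M_{r-2})$ operations. The $D+1$ phases of $U_Z$ cost $O(D)$ in total, because they depend only on the eigenvalue of $S$.

(c) Let $\alpha=U_Z(x)\Psi_{r-1}(x)$ and $\beta=U_Z(x')\Psi_{r-1}(x')$. Following~\cite{egginger}, draw $z$ from one of the two samplers, chosen by a fair coin, and evaluate
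\[
R(z)=\frac{2\,\overline{\beta(z)}\,\alpha(z)}{|\alpha(z)|^2+|\beta(z)|^2},\qquad |R(z)|\le1 .
\]
Its sum against the weights $(|\alpha(z)|^2+|\beta(z)|^2)/2$ is $\langle\beta|\alpha\rangle$. As in (b), it estimates $\langle\phi_r(x')|\phi_r(x)\rangle$ with bias $O(\delta)$. Average $O(\eps^{-2}\log(1/\eta))$ draws and take the squared modulus, which at most doubles the error.

(d) The outputs are $\langle\psi_{r-1}|Z_j|\psi_{r-1}\rangle$, and the kernel is $|\langle\psi_r(x')|\psi_r(x)\rangle|^2$. Replace the bra by the sum~\eqref{eq:sum} and the ket by its tree state, which causes an error $O(\delta)$. Then apply Lemma~\ref{lem:tree}(i) once to each term of the sum.
\end{proof}

In (a) and (d) the cost is polylogarithmic in $1/\eps$, although the inputs are arbitrary real numbers.

\subsection{Growing depth}
\label{sec:depth}

The logarithmic factors in Theorem~\ref{thm:iqp} accumulate from layer to layer. For deep circuits we use an exact representation that has no such factors. Define
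\begin{equation}
\Gamma(s)=\frac{s+\sqrt{s^2+4}}2=e^{\operatorname{arsinh}(s/2)}\le\min\big(1+s,\;e^{s/2}\big).
\end{equation}

\begin{theorem}
\label{thm:depth}
Let $\Gamma=\Gamma(\|a\|^2)$. For every rank-one circuit and every $t\ge1$, one can draw in $O(tD)$ operations a random product vector $\widehat\psi_t$ such that $\E\,\widehat\psi_t=\psi_t$ and $\|\widehat\psi_t\|\le\Gamma^{t/2}$ always.

Consequently, for any $r$ and for $\|x\|^2,\|x'\|^2\le s$, the outputs and the kernel of the fully entangled IQP embedding can be estimated to accuracy $\eps$, with probability at least $1-\eta$, in
\[
O\big(rD\,\Gamma(s)^{2r}\eps^{-2}\log(D/\eta)\big)
\]
operations. The constant is absolute.
\end{theorem}

\begin{proof}
Put $\kappa=1/\Gamma$, so that $\kappa^2+\kappa\|a\|^2=1$. Let
\[
\omega=1+i\kappa,\qquad \rho=2\kappa-\kappa^2\|a\|^2=\kappa|\omega|^2 .
\]
Since $\operatorname{Re}(i\omega^2)=-2\kappa<0$, the Gaussian integral
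\[
e^{-iy^2/4}=\frac{\omega e^{-i\pi/4}}{\sqrt\pi}\int_{\mathbb R}e^{i\omega^2u^2-i\omega uy}\,du
\]
converges absolutely for every real $y$.

Given a unit product state $v$, take $T$ and $v'$ from Eq.~\eqref{eq:centre}. Draw $u$ with density $\sqrt{\rho/\pi}\,e^{-\rho u^2}$ and set
\[
\widehat v=\frac{\omega e^{-i\pi/4}}{\sqrt\rho}\;e^{(i\omega^2+\rho)u^2}\;e^{-i\omega uT}v' .
\]
This is a nonzero product vector that costs $O(D)$ operations. The integral gives $\E\,\widehat v=e^{-iT^2/4}v'=Qv$.

The first factor of $\widehat v$ has modulus $\sqrt\Gamma$, and the second has modulus $e^{-\kappa^2\|a\|^2u^2}$. By Lemma~\ref{lem:conc}, the third satisfies
\[
\|e^{-i\omega uT}v'\|^2=\langle v|e^{2\kappa uT}|v\rangle\le e^{2\kappa^2\|a\|^2u^2}.
\]
Hence $\|\widehat v\|\le\sqrt\Gamma$ for every $u$.

Start from $\widehat\psi_0=\psi_0$. Apply this step to $v=\widehat\psi_{l-1}/\|\widehat\psi_{l-1}\|$ with a fresh $u$, and set $\widehat\psi_l=\|\widehat\psi_{l-1}\|B_l\widehat v$. The first claim follows by induction.

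For two independent draws, $\langle\widehat\psi{}'_{r-1}|Z_j|\widehat\psi_{r-1}\rangle$ is an unbiased estimator of the $j$-th output, with modulus at most $\Gamma(s)^{r-1}$. Prefix and suffix products give all $D$ values in $O(D)$ operations. Likewise $\langle\widehat\psi_r(x')|\widehat\psi_r(x)\rangle$ is an unbiased estimator of the kernel amplitude, with modulus at most $\Gamma(s)^r$. Hoeffding's inequality completes the proof.
\end{proof}

The cost is polynomial whenever $r\log\Gamma(s)=O(\log D)$. Rescaling the inputs by a bandwidth is a standard remedy for the poor generalization of wide quantum kernels~\cite{bandwidth}. With bandwidth $O(D^{-1/2})$ we have $\|x\|=O(1)$, and Theorem~\ref{thm:depth} covers $r=O(\log D)$ repetitions. Appendix~\ref{app:sharp} shows that $\Gamma$ cannot be replaced by a smaller function of the norm, already for one layer.

\subsection{Training and inference without circuit executions}

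\begin{theorem}
\label{thm:moqe}
For every $D$ and every $x\in[0,\pi]^D$, a classical algorithm returns vectors $\widetilde f_1(x),\dots,\widetilde f_{19}(x)$ such that
\[
\max_i\|\widetilde f_i(x)-f_i(x)\|_\infty\le\eps
\]
with probability at least $1-\eta$. It uses $\Ot(D\sigma^{7/3}/\eps^2)\le\Ot(D^{13/6}/\eps^2)$ operations, where $\sigma=\max(1,\|x\|)$. A deterministic algorithm reaches the same accuracy in $\Ot(D^{37/6})$ operations.

Suppose these vectors replace the expert outputs on a dataset, with the stated accuracy on each input. Then the following hold for all gating networks, temperatures and output layers with $\|W\|_\infty\le\Lambda$ simultaneously.
\begin{enumerate}
\item[(a)] The cross-entropy loss of each sample changes by at most $2\Lambda\eps$.
\item[(b)] The predicted class is unchanged whenever the two largest exact scores differ by more than $2\Lambda\eps$.
\item[(c)] On any set of such parameters, a point within $\xi$ of the optimal approximate mean loss is within $\xi+4\Lambda\eps$ of the optimal exact mean loss.
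\end{enumerate}
\end{theorem}

\begin{proof}
Sixteen experts are computed exactly in $O(D)$ operations. For the other three, apply Theorem~\ref{thm:iqp}(b) with failure probability $\eta/3$, or Theorem~\ref{thm:iqp}(d). The case $r=4$ dominates, with $M_2=D\sigma^{7/3}$ and $\sigma^6M_3=O(D^{37/6})$.

The gating weights do not depend on the expert outputs, and they form a convex combination. Each score in Eq.~\eqref{eq:scores} therefore changes by at most $\Lambda\eps$, which gives (b). For a label $y$, each of the two terms of the loss $\log\sum_ce^{o_c}-o_y$ changes by at most $\Lambda\eps$, which gives (a). Applying (a) at the chosen point and at any competitor gives (c).
\end{proof}

For $N$ inputs we use failure probability $\eta/N$ on each, at an extra factor polylogarithmic in $N$. As in~\cite{moqe}, the outputs are computed once and reused over all epochs and hyperparameter settings. With the deterministic algorithm, $\eps$ can be exponentially small in $D$ at polynomial cost.

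\subsection{Baseline comparison}

Table~\ref{tab:compare} compares our bounds with the baselines of Section~\ref{sec:baselines}. Theorem~\ref{thm:moqe} removes both the $nN$ executions for the dataset and the $n$ executions per prediction. The latter was the one quantum cost in~\cite{moqe} on which Soft-MoQE lost to the variational network.

\begin{table}[t]
\centering
\small
\caption{Costs for Soft-MoQE and for the fully entangled IQP kernel. The entry marked $*$ is our own count, obtained by applying Theorem~1 of~\cite{egginger} to every layer.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Task & Earlier & This work\\
\midrule
Soft-MoQE, one input & 19 executions~\cite{moqe} & none; $\Ot(D^{13/6}/\eps^2)$ operations\\
$K_2$, real inputs, randomized & $O(D^3/\eps^3)$~\cite{egginger} & $\Ot(D^{7/6}/\eps^2)$\\
$K_2$, fixed grid, randomized & $O(D^2/\eps^2)$~\cite{egginger} & $\Ot(D/\eps^2)$\\
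$K_2$, real inputs, deterministic & $O(D^{13}/\eps^4)$~\cite{egginger} & $\Ot(D^{25/6})$\\
$K_2$, fixed grid, deterministic & $O(D^5)$, exact~\cite{egginger} & $\Ot(D^4)$, accuracy $\eps$\\
$K_r$, $r=O(\log D)$, bounded norm & $(D/\eps)^{O(\log D)}$ $*$ & $D^{O(1)}\eps^{-2}\log(1/\eta)$\\
\bottomrule
\end{tabular}
\end{table}

The randomized bounds for $K_2$ are close to optimal in $D$. We have $K_2(0,0)=1$, whereas $K_2(0,x')=0$ if $x'$ has one entry equal to $\pi$ and the others equal to zero. Telling these cases apart with bounded error requires reading $\Omega(D)$ entries. Up to logarithms, our dependence on $D$ is therefore optimal on a fixed grid and within a factor $D^{1/6}$ of optimal on real inputs.

Running a fully entangled expert as specified takes $\Theta(D^2)$ gates per shot, and averaging takes of order $\eps^{-2}$ shots. For the two-layer kernel and for the experts with $r\le3$, our operation count grows more slowly in $D$ than this gate count. For $r=4$ it is larger by a factor $\Ot(D^{1/6})$. This comparison leaves out parallel gates, recompilation and amplitude estimation, which can lower the quantum cost.

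\section{Conclusions}

We proved that Soft-MoQE, with its published library, needs no circuit executions at any number of qubits. The loss and the predictions are preserved to any chosen accuracy, whatever routing is learned. The underlying algorithms lower the known exponents for IQP kernels, remove the need to round the inputs, and reach logarithmic depth for inputs of bounded norm.

The improvement concerns cost, and we claim no gain in classification accuracy. The bounds are asymptotic, and the logarithmic factors in Theorem~\ref{thm:iqp} are large. At 10 qubits, statevector simulation remains the natural method. We have not implemented the algorithms or analysed floating-point rounding. We also do not know whether the factor $D^{1/6}$ can be removed, or whether the exponential dependence on $r$ is necessary when the same input is repeated.

The results also bear on the design of larger libraries. Fixed circuits with random parameters are proposed in~\cite{moqe} as a source of harder experts. Proposition~\ref{prop:access} allows arbitrary single-qubit gates between the entangling layers, so randomizing those gates does not help at fixed depth. An expert of this type can be hard to evaluate classically only if it has couplings beyond rank one, unbounded features, or a depth that grows with $D$.

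\begin{thebibliography}{99}
\small
\bibitem{postvar} P.-W. Huang and P. Rebentrost, ``Post-variational quantum neural networks,'' arXiv:2307.10560, 2023.
\bibitem{moqe} V. Repetto, R. D'Aurizio, and P. Fariselli, ``Soft mixture of quantum experts for hybrid quantum--classical learning,'' arXiv:2611.24798, 2026.
\bibitem{havlicek} V. Havl\'i\v{c}ek \emph{et al.}, ``Supervised learning with quantum-enhanced feature spaces,'' \emph{Nature}, vol.~567, pp.~209--212, 2019.
\bibitem{forrelation} S. Bravyi, D. Gosset, D. Grier, and L. Schaeffer, ``Classical algorithms for Forrelation,'' arXiv:2102.06963, 2021.
\bibitem{lutz} M. Lutz, R. Trivedi, and J. I. Cirac, ``Classical and quantum simulation of all-to-all quantum dynamics in logarithmic space,'' arXiv:2609.40162, 2026.
\bibitem{tekeli} E. Tekeli, ``A closed-form classical surrogate for the ZZ quantum kernel, with application to near-infrared spectroscopic calibration,'' arXiv:2608.29422, 2026.
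\bibitem{egginger} S. Egginger, A. Mandl, R. Kueng, and J. Kofler, ``Efficient classical simulation of quantum kernels based on instantaneous quantum polynomial embeddings,'' arXiv:2612.25597, 2026.
\bibitem{hubbard} J. Hubbard, ``Calculation of partition functions,'' \emph{Phys. Rev. Lett.}, vol.~3, p.~77, 1959.
\bibitem{rom} N. Rom, D. M. Charutz, and D. Neuhauser, ``Shifted-contour auxiliary-field Monte Carlo: Circumventing the sign difficulty for electronic-structure calculations,'' \emph{Chem. Phys. Lett.}, vol.~270, p.~382, 1997.
\bibitem{lacroix} D. Lacroix, ``Optimizing stochastic trajectories in exact quantum jump approaches of interacting systems,'' arXiv:quant-ph/0411116, 2004.
\bibitem{brandt} A. Brandt and A. A. Lubrecht, ``Multilevel matrix multiplication and fast solution of integral equations,'' \emph{J. Comput. Phys.}, vol.~90, pp.~348--370, 1990.
\bibitem{ttn} Y.-Y. Shi, L.-M. Duan, and G. Vidal, ``Classical simulation of quantum many-body systems with a tree tensor network,'' \emph{Phys. Rev. A}, vol.~74, 022320, 2006.
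\bibitem{gatebygate} S. Bravyi, D. Gosset, and Y. Liu, ``How to simulate quantum measurement without computing marginals,'' \emph{Phys. Rev. Lett.}, vol.~128, 220503, 2022.
\bibitem{vdn} M. Van den Nest, ``Simulating quantum computers with probabilistic methods,'' \emph{Quantum Inf. Comput.}, vol.~11, pp.~784--812, 2011.
\bibitem{extent} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, ``Simulation of quantum circuits by low-rank stabilizer decompositions,'' \emph{Quantum}, vol.~3, 181, 2019.
\bibitem{vidal} G. Vidal, ``Efficient classical simulation of slightly entangled quantum computations,'' \emph{Phys. Rev. Lett.}, vol.~91, 147902, 2003.
\bibitem{hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.
\bibitem{bandwidth} R. Shaydulin and S. M. Wild, ``Importance of kernel bandwidth in quantum machine learning,'' \emph{Phys. Rev. A}, vol.~106, 042407, 2022.
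\end{thebibliography}

\appendix
\section{Sharpness of the overhead per layer}
\label{app:sharp}

This section shows that the norm bound of Theorem~\ref{thm:depth} is attained by one layer in the limit of many qubits. The statement concerns averages of product vectors and is not a lower bound on running time.

\begin{proposition}
Fix $s>0$. For even $D$, let $a_j=\sqrt{s/D}$ for all $j$ and let $\psi=Q|+\rangle^{\otimes D}$. Every random product vector with $\E\,\widehat\psi=\psi$ satisfies $\E\|\widehat\psi\|\ge\sqrt{\Gamma(s)}-o(1)$ as $D\to\infty$.
\end{proposition}

\begin{proof}
Split the qubits into two halves, and let $\|\cdot\|_*$ be the sum of the Schmidt coefficients across this cut. It is a norm that agrees with $\|\cdot\|$ on product vectors, so $\E\|\widehat\psi\|\ge\|\psi\|_*$.

Identify vectors with square-integrable functions of uniformly random signs. Let $U$ and $U'$ be the sums of the signs on the two halves, divided by $\sqrt{D/2}$. Up to a unitary on each half, $\psi$ is the function $e^{-isUU'/4}$.

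Define $\tau\in(0,1)$ by $\tau/(1-\tau^2)=s/4$, and $c>0$ by $c^2=(1+\tau^2)/(2-2\tau^2)$. Let $h_k$ be the normalized Hermite functions and put $e_k(u)=(2\pi)^{1/4}\sqrt c\,e^{u^2/4}h_k(cu)$. The $e_k$ are orthonormal for the standard Gaussian measure. They are continuous, and they are bounded because $c^2>1/2$. Mehler's formula states that, for $|\zeta|<1$,
\[
\sum_{k\ge0}\zeta^kh_k(y)h_k(y')=\frac1{\sqrt{\pi(1-\zeta^2)}}\exp\frac{4\zeta yy'-(1+\zeta^2)(y^2+y'^2)}{2(1-\zeta^2)} .
\]
At $\zeta=-i\tau$, $y=cu$ and $y'=cu'$ it becomes
\[
e^{-isuu'/4}=\sqrt{1-\tau^2}\,\sum_{k\ge0}(-i\tau)^ke_k(u)e_k(u').
\]

Fix $m$, and consider the $m\times m$ matrix with entries $\E[e_k(U)e_l(U')e^{-isUU'/4}]$ for $0\le k,l<m$. Its trace norm is at most $\|\psi\|_*$ times the operator norm of the Gram matrix $(\E[e_k(U)e_l(U)])_{k,l<m}$. By the central limit theorem, the Gram matrix tends to the identity, and the first matrix tends to the diagonal matrix with entries $\sqrt{1-\tau^2}\,(-i\tau)^k$. Letting $D\to\infty$ and then $m\to\infty$ gives
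\[
\liminf_{D\to\infty}\|\psi\|_*^2\ge\frac{1+\tau}{1-\tau}.
\]
The right side minus its reciprocal equals $4\tau/(1-\tau^2)=s$, so the right side is $\Gamma(s)$.
\end{proof}

\end{document}
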